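\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\widehat{\mathcal{H}}}
\newcommand{\PP}{\widehat{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title[Limit theorems for flows with degenerate saddles]
{Self-similar cocycles and limit theorems for locally Hamiltonian flows with degenerate saddles}
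\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czek and Kim showed that a saddle of multiplicity $m$ adds the exponents $b=(m-2-k)/m$ to the deviation spectrum of a typical locally Hamiltonian flow. Their theorem gives the size of the new terms up to a factor $T^{o(1)}$. We find their exact asymptotics. We construct singular cocycles that transform by an explicit rule under the Teichm\"uller flow, and we expand the Birkhoff integrals of every smooth observable in these cocycles and those of Bufetov. This yields a limit theorem on every minimal component, in every genus.

If the leading exponent $b$ is not a Kontsevich--Zorich exponent, the true order of growth is $T^b$. The integrals divided by $T^b$ converge in law for a random flow, and in logarithmic average along a typical orbit of a typical flow. The limit is absolutely continuous and has a heavy tail. We also compute the growth exponent of the $L^q$ norm for every finite $q\geq1$.
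\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented surface with a smooth area $\mu$. Let $\psi_\R$ be a smooth flow on $M$ that preserves $\mu$ and has finitely many fixed points. Such a flow is called \emph{locally Hamiltonian}. As in \cite{FK}, we assume that every saddle $\sigma$ has a complex coordinate $z$ in which the local Hamiltonian is $\Im z^{m_\sigma}$. The integer $m_\sigma\geq2$ is the \emph{multiplicity} of $\sigma$, and $V$ denotes the density of $\mu$ in this chart.

Fix a minimal component $M'$ that contains a saddle. Let $g$ be its genus and $m$ the largest multiplicity of its saddles, and normalize $\mu(M')=1$. We study the Birkhoff integrals
\[
S_Tf(p)=\int_0^Tf(\psi_tp)\,dt,\qquad f\in C^m(M),\quad p\in M'.
\]

Zorich \cite{Zo} and Kontsevich \cite{Ko} related the growth of such integrals to the positive exponents $1=\nu_1>\dots>\nu_g$ of the Kontsevich--Zorich cocycle. Forni \cite{Fo} established this deviation spectrum for observables that vanish sufficiently at the saddles. Bufetov \cite{Bu} refined it to an expansion in H\"older cocycles and derived limit theorems. Fr\k{a}czek and Ulcigrai \cite{FU} treated all smooth observables when the saddles are simple.

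Degenerate saddles contribute further exponents,
\[
b(\sigma,k)=\frac{m_\sigma-2-k}{m_\sigma},\qquad \sigma\in M',\quad 0\leq k<m_\sigma-2.
\]
We denote the set of these numbers by $B$. Fr\k{a}czek and Kim \cite[Theorem 1.1]{FK} proved that for almost every flow
\begin{equation}\label{eq:FK}
S_Tf(p)=\sum_{\sigma}\sum_{|\alpha|<m_\sigma-2}\partial^\alpha(fV)(\sigma)\,c_{\sigma,\alpha}(T,p)+\sum_{i=1}^gD_i(f)u_i(T,p)+err(f,T,p).
\end{equation}
The upper growth exponent $\limsup\log|\cdot|/\log T$ is $\nu_i$ for $u_i$, and the error is subpolynomial. For $c_{\sigma,\alpha}$ the upper exponent is at most $b(\sigma,|\alpha|)$, almost everywhere and in $L^1$. Equality holds almost everywhere if the flow is minimal on $M$. Versions adapted to saddle loops appear in \cite{FK2} and \cite[Theorem 2.1]{BFT}.

These results leave a factor $T^{o(1)}$ undetermined, and they do not describe the distribution of the singular terms. The limit theorems of \cite{Bu,Kl} concern bounded observables over translation flows and interval exchanges. Those we know for singular observables concern random circle rotations. Sinai and Ulcigrai \cite{SU} treated a simple pole. Liu \cite{Li} treated the function $x^{-b}$ with $0<b<1$, and this is the closest precedent for Theorem~\ref{thm:random} below; see also \cite{DF}. Lorenzo-Laguno \cite{LL} treated toral flows with one simple saddle.

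\medskip

To state our results, we identify $M'$, up to null sets, with a translation surface $X$ of area one whose vertical flow $\phi$ has the same orbits as $\psi_\R$. We call $X$ a \emph{flat model} (\S\ref{sec:flat}). It comes with a section $I$ common to both flows. We write $\g_s$ for the Teichm\"uller flow and $v(p;t)$ for the vertical arc of length $t$ that starts at $p$.

Let $\LL$ be the finite set of horizontal separatrices of $X$. For $L\in\LL$ let $L_x$ be the initial segment of length $x$. Let $N(J,v)$ be the number of crossings of a horizontal segment $J$ and a vertical arc $v$, and put
\[
\delta_L(v)=\inf\{x:N(L_x,v)>0\},\qquad \delta(v)=\min_L\delta_L(v).
\]
Bufetov's cocycles, in the form given in \S\ref{sec:holder}, are homology classes $\Phi_i^+(v)$ and $\Phi_i^-(J)$ lying in the Oseledets lines $E_i^+$ and $E_i^-$. Let $\Pi_i(J,v)=\Phi_i^-(J)\cdot\Phi_i^+(v)$ be their intersection product. For $0<b<1$ we define the \emph{singular cocycles}
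\begin{equation}\label{eq:Psi}
\Psi_b^L(v)=b\int_0^\infty\Big(N(L_x,v)-\sum_{\nu_i>b}\Pi_i(L_x,v)-\one_{x>1}\sum_{\nu_i=b}\Pi_i(L_x,v)\Big)\frac{dx}{x^{1+b}}.
\end{equation}
For example, suppose that $g=1$ or $b>\nu_2$, and let $x_1<x_2<\cdots$ be the positions at which $L$ crosses $v$. Then an integration by parts gives
\[
\Psi^L_b(v)=\lim_{R\to\infty}\Big(\sum_{x_j\leq R}x_j^{-b}-\frac{|v|R^{1-b}}{1-b}\Big).
\]
This is the compensated series of a $1/b$-stable process, with the crossings in place of a Poisson process.

For $0<\beta<1$ let $\mathcal V_\beta(X)=E_i^-\oplus\R^\LL$ if $\beta=\nu_i$ for some $i$, and $\mathcal V_\beta(X)=\R^\LL$ otherwise. For $\xi=(u,\bc)\in\mathcal V_\beta(X)$ put
\[
\Xi_\xi(v)=u\cdot\Phi_i^+(v)+\sum_{L}\bc_L\Psi^L_\beta(v),\qquad \Xi_\xi(X,p;t)=\Xi_\xi(v(p;t)).
\]
The term in $u$ is absent if $\beta\notin\{\nu_i\}$. In that case we also define the process $Z_\bc(t)=\Xi_\bc(X',p';t)$, where the pointed surface $(X',p')$ is random with the Masur--Veech distribution. It is $\beta$-self-similar and has stationary increments. Finally, $d_{BL}$ denotes the bounded Lipschitz distance between probability measures.

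\begin{theorem}\label{thm:main}
For almost every locally Hamiltonian flow, every minimal component $M'$ as above and almost every flat model $X$, there are bounded linear operators $\bD_i:C^m(M)\to E_i^-$, $1\leq i\leq g$, and $\bc_b:C^m(M)\to\R^\LL$, $b\in B$, with the following properties.

\emph{(i)} Suppose that $p$ lies on no separatrix and that $p,\psi_Tp\in I$. Let $v$ be the vertical arc corresponding to this orbit segment. Then for every $f\in C^m(M)$ and $\vep>0$,
\begin{equation}\label{eq:expansion}
\begin{split}
S_Tf(p)={}&\sum_{b\in B}\sum_{L\in\LL}\bc_{b,L}(f)\Psi_b^L(v)+\sum_{i=1}^g\bD_i(f)\cdot\Phi_i^+(v)\\
&+O_\vep\Big(\|f\|_{C^m}(2+|v|)^\vep\log\big(2+\delta(v)^{-1}\big)\Big).
\end{split}
\end{equation}

Let $\beta=\beta(f)$ be the largest of the numbers $b$ with $\bc_b(f)\neq0$ and $\nu_i$ with $\bD_i(f)\neq0$, and let $\beta=0$ if there are none. Assume now that $f$ has zero mean on $M'$ and that $\beta>0$. Then $\beta<1$, and the following hold.

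\emph{(ii)} There are $\theta>0$, numbers $A_T=T^{\beta+o(1)}$ and unit vectors $\xi_T\in\mathcal V_\beta(\g_{\log T}X)$, given by \eqref{eq:AT}, such that for all $t_1,\dots,t_k>0$
\[
d_{BL}\Big(\Law_\mu\big(A_T^{-1}S_{t_jT}f\big)_{j\leq k},\ \Law_{\Leb}\big(\Xi_{\xi_T}(\g_{\log T}X,\cdot\,;t_j)\big)_{j\leq k}\Big)=O(T^{-\theta}).
\]
The function $\Xi_{\xi_T}(\g_{\log T}X,\cdot\,;1)$ is never zero almost everywhere.

\emph{(iii)} Suppose that $\beta\notin\{\nu_1,\dots,\nu_g\}$, and let $\bc=\bc_\beta(f)$. Then $A_T=|\bc|T^\beta$ and $\xi_T=\bc/|\bc|$. For almost every $p\in M'$ and every bounded continuous $F$,
\[
\lim_{T\to\infty}\frac1{\log T}\int_1^TF\big(t^{-\beta}S_tf(p)\big)\frac{dt}t=\mathbb E\,F(Z_\bc(1)).
\]
The law of $Z_\bc(1)$ is absolutely continuous, and its moment of order $1/\beta$ is infinite.
\end{theorem}

So in case (iii), for almost every $p$, the ratio $|S_Tf(p)|/T^\beta$ lies in $[C^{-1},C]$ outside a set of times whose logarithmic density tends to zero as $C\to\infty$. Its upper limit is nevertheless infinite.

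The weights $\bc_b(f)$ are explicit combinations of derivatives of $f$ at the saddles. The number $\beta(f)$ is the growth exponent of $S_Tf$ in measure (see \S\ref{sec:proof}, Part II). Hence neither depends on the flat model. When the flow is random as well, we obtain convergence in law along all times.

\begin{theorem}\label{thm:random}
Consider a measurable random choice of a flow, a minimal component $M'$ of area one, a section as in \S\ref{sec:section} and an observable $f\in C^m(M)$ of zero mean on $M'$. Assume that the return map has a fixed permutation and that its vector of lengths has an absolutely continuous law. Assume also that $\beta(f)=b$ almost surely, for some $b\in(0,1)\setminus\{\nu_i\}$. Choose $p\in M'$ according to area. Then, in the sense of finite-dimensional distributions,
\[
\big(T^{-b}S_{tT}f(p)\big)_{t>0}\longrightarrow\big(Z_\bc(t)\big)_{t>0},
\]
where $\bc$ has the law of $\bc_b(f)$ and is independent of $(X',p')$.
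\end{theorem}

The last theorem sharpens the estimates in norm. Let $k_\sigma$ be the order of vanishing of $f$ at $\sigma$, so that $k_\sigma=0$ if $f(\sigma)\neq0$. Let $\Sigma_f$ be the set of saddles in $M'$ with $k_\sigma<m_\sigma-2$. Put
\[
\gamma_q=\max\Big\{\beta,\ \max_{\sigma\in\Sigma_f}\Big(1-\frac{k_\sigma+2/q}{m_\sigma-2}\Big)\Big\},\qquad
\gamma_*=\max\Big\{\beta,\ \max_{\sigma\in\Sigma_f}b(\sigma,k_\sigma)\Big\}.
\]

\begin{theorem}\label{thm:norms}
In the setting of Theorem~\ref{thm:main}, let $f\in C^m(M)$ have zero mean on $M'$, and let $1\leq q<\infty$.

\emph{(a)} If $\gamma_q>0$, then $\lim_{T\to\infty}\log\|S_Tf\|_{L^q(M')}/\log T=\gamma_q$.

\emph{(b)} If $\gamma_*>0$, then $\limsup_{T\to\infty}\log|S_Tf(p)|/\log T=\gamma_*$ for almost every $p\in M'$.

\emph{(c)} If $\gamma_{q'}=\beta>0$ for some $q'>q$, then
\[
\|S_Tf\|_{L^q(M')}=A_T\big(\|\Xi_{\xi_T}(\g_{\log T}X,\cdot\,;1)\|_{L^q(\Leb)}+o(1)\big).
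\]
If $\gamma_q$ or $\gamma_*$ is zero, the corresponding upper limit is at most zero.
\end{theorem}

For the cocycles in \eqref{eq:FK} these results read as follows.

\begin{corollary}\label{cor:FK}
Let $b=b(\sigma,|\alpha|)$. For almost every flow, the upper exponent of $c_{\sigma,\alpha}$ equals $b$ almost everywhere on $M'$. If no saddle loop is attached to $\sigma$, then for $1\leq q<\infty$
\[
\lim_{T\to\infty}\frac{\log\|c_{\sigma,\alpha}(T,\cdot)\|_{L^q(M')}}{\log T}=
\begin{cases}b&\text{if }q\leq1/b,\\[2pt] 1-\dfrac{|\alpha|+2/q}{m_\sigma-2}&\text{if }q\geq1/b.\end{cases}
\]
If in addition $b\notin\{\nu_i\}$, then $T^{-b}c_{\sigma,\alpha}(T,\cdot)$ obeys Theorem~\ref{thm:main}(iii), and
\[
\|c_{\sigma,\alpha}(T,\cdot)\|_{L^1(M')}=T^b\big(\mathcal N(\g_{\log T}X)+o(1)\big)
\]
for a positive finite measurable function $\mathcal N$ on the moduli space.
\end{corollary}

Two questions remain open. The first concerns the resonant case $\beta=\nu_i$, $\bc_\beta(f)\neq0$. It occurs in genus two with a single saddle of multiplicity three, where $b(\sigma,0)=1/3=\nu_2$ by \cite{Ba}. Parts (i) and (ii) of Theorem~\ref{thm:main} and Theorem~\ref{thm:norms} cover this case, but we do not determine how fast $A_T/T^\beta$ grows. Second, we do not find the almost sure upper envelope of $|S_Tf|/T^\beta$ in case (iii).

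\subsection{Methods and outline}
The main tool is the estimate
\[
N(J,v)=\sum_{i=1}^g\Pi_i(J,v)+O\big((1+|J|)^\vep(1+|v|)^\vep\big),
\]
which is uniform in both segments. The cocycles $\Phi_i^\pm$ and their duality are due to Bufetov \cite{Bu}, and the estimate is a symmetric form of his approximation theorem. We prove it directly, with the decomposition of orbits introduced by Zorich \cite{Zo}.

A Birkhoff sum of the function $x^{-b}$ is an integral of $N(L_x,v)$ against $x^{-1-b}dx$ over a bounded range of $x$. We extend the range to $(0,\infty)$ and subtract the terms that would diverge. This produces \eqref{eq:Psi}. The extension changes the sum only by H\"older cocycles and a subpolynomial error, and it makes the result exactly covariant under $\g_s$. It takes the place of the correction operators of \cite{FK}.

The analysis near a saddle follows \cite{FK}, and our weights are, up to normalization, the local distributions of \cite{FK2,BFT}. The passage from covariance to a limit theorem follows the scheme of \cite{Bu}. To change the initial distribution we use a quantitative form of Eagleson's argument \cite{Ea}.

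\subsection{Structure of the paper}
In \S\ref{sec:prelim} we set up sections and flat models, and in \S\ref{sec:dioph} we list the full measure conditions that we need. The crossing estimate is proved in \S\ref{sec:holder}, and the singular cocycles are studied in \S\ref{sec:singular}. The local analysis occupies \S\ref{sec:local}. In \S\ref{sec:deviation} we prove \eqref{eq:expansion} and control the time change. The remaining statements are proved in \S\ref{sec:proof}.

\section{Preliminary materials}\label{sec:prelim}

\subsection{Sections and interval exchanges}\label{sec:section}
Let $\eta$ be the closed $1$-form obtained by contracting the area form with the vector field of $\psi_\R$. ``Almost every flow'' refers to the Katok class \cite{Ka}. This is the Lebesgue class on the periods of $\eta$ relative to the fixed points, the numbers and types of fixed points being prescribed. Multiplying the area form by a constant while keeping $\eta$ rescales time linearly, so the normalization $\mu(M')=1$ is harmless.

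For almost every flow all saddle connections are loops. Choose a transversal arc $I$ in the interior of $M'$, disjoint from the loops. We require that both ends of $I$ are reached by outgoing separatrices that have not met the interior of $I$ before. For instance, take the arc between the first two crossings of an outgoing separatrix with a short transversal.

Parametrize $I$ by $\eta$. The return map is an interval exchange $\T$ of intervals $I_1,\dots,I_d$, with irreducible permutation $\pi$ and lengths $\lambda=(\lambda_j)$. The division points $e_1<\dots<e_{d-1}$ are the last visits to $I$ of the incoming separatrices that are not loops. The $\lambda_j$ are independent periods of $\eta$, so a property of almost every $\lambda$ holds for almost every flow. For these standard facts see \cite{Ra} and \cite[\S2]{FK}.

The \emph{return trip} of $y\in I$ is its orbit up to the first return to $I$. Let $\varphi_f(y)$ be the integral of $f$ along it, and let $\varphi_f^{(n)}=\sum_{j<n}\varphi_f\circ\T^j$. Thus $\varphi_1$ is the return time. It is bounded away from zero, and $\int_I\varphi_f=\int_{M'}f\,d\mu$.

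\subsection{Flat models}\label{sec:flat}
Choose $\tau\in\R^d$ such that
\[
\sum_{i\leq k}\tau_i>0\quad(1\leq k<d),\qquad\sum_{\pi(i)\leq k}\tau_i<0\quad(1\leq k\leq d).
\]
These conditions define a nonempty open cone. Put $h_j=\sum_{i<j}\tau_i-\sum_{\pi(i)<\pi(j)}\tau_i>0$, and scale $\tau$ so that $\sum\lambda_jh_j=1$. Veech's construction \cite{Ve1,Vi} glues the rectangles $I_j\times(0,h_j]$ into a translation surface $X$ with period coordinates $(\lambda,\tau)$. Its vertical flow has return map $\T$ on $I$, and $I$ is an initial segment of a horizontal separatrix. Marked points of angle $2\pi$ count as singular points.

The vertical trajectory of $e_j$ reaches a singular point at height $y_j=\tau_1+\dots+\tau_j$. The inequalities above give $0<y_j\leq\min(h_j,h_{j+1})$. Hence two horizontal separatrices start as $x\mapsto(e_j\pm x,y_j)$. These $2(d-1)$ separatrices form $\LL$. Each $L\in\LL$ thus corresponds to one side of one division point. We write $y_L(x)=e_j\pm x$, and we say that $L$ is \emph{attached} to the saddle of $\psi_\R$ which the orbit of $e_j$ approaches.

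All vertical arcs below lie on trajectories that avoid the singular points in both directions of time. They contain their terminal point and not their initial point. Horizontal segments are oriented to the right, and a crossing $J\cdot v$ has sign $+1$. If $v$ runs from $y\in I$ to $\T^ny$, then
\begin{equation}\label{eq:count}
N(\T J,v)=\one_J^{(n)}(y)\quad\text{for every interval }J\subset I_j.
\end{equation}
If $J$ is the interval from $y_L(0)$ to $y_L(x)$, this number also equals $N(L_x,v)$. Since $\phi$ preserves area,
\begin{equation}\label{eq:flux}
\Leb\{p:\delta_L(v(p;T))\leq x\}\leq Tx.
\end{equation}

We identify $(y,t)\in I_j\times(0,h_j]$ with $\psi_{t\varphi_1(y)/h_j}(y)$. Then $d\Leb=w\,d\mu$, where $w=h_j/\varphi_1(y)$ is positive and bounded.

\subsection{The Teichm\"uller flow}
Label the horizontal separatrices by $(j,\pm)$ as above. Let $\mathcal H$ be the connected component of the moduli space of labelled surfaces of area one that contains the flat models with permutation $\pi$. Let $\HH$ be the space of pairs $(X,p)$ with $X\in\mathcal H$ and $p\in X$. Let $\PP$ be the Masur--Veech probability measure on $\HH$. Its conditional measure on each $X$ is $\Leb$.

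The flow $\g_s$ multiplies horizontal lengths by $e^s$ and vertical lengths by $e^{-s}$. We identify $X$ and $\g_sX$ as topological surfaces. The flow preserves $\PP$ and is mixing \cite{Ma,Ve1,Ve2}. The labels only replace a stratum by a connected finite cover, which does not affect this. Indeed, ergodicity comes from Hopf's local argument, and mixing then follows from the Howe--Moore theorem for a finite cover of $SL(2,\R)$.

Let $\ell_s$ be length on $\g_sX$. For $u\in H_1(X,\R)$ let $\|u\|_s$ be the infimum of $\sum|a_j|\ell_s(\gamma_j)$ over all representations $u=\sum a_j[\gamma_j]$ by closed curves. We use this norm, together with the Euclidean norm on $\R^\LL$, on $\mathcal V_\beta(\g_sX)$.

By \cite{Fo,AV} and the Oseledets theorem, for almost every $X$ there is a splitting into lines
\begin{equation}\label{eq:osel}
H_1(X,\R)=\bigoplus_{i=1}^g(E_i^+\oplus E_i^-),\qquad \|u\|_s=e^{\mp\nu_is+o(|s|)}\quad(0\neq u\in E_i^\pm,\ s\to\pm\infty\text{ or }\mp\infty).
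\end{equation}
The projections $\pr_i^\pm$ have norm $e^{o(|s|)}$ with respect to $\|\cdot\|_s$. The intersection form pairs $E_i^+$ only with $E_i^-$. The lines $E_1^\pm$ are spanned by the classes $e^\pm$ defined by $u\cdot e^+=\int_udx$ and $e^-\cdot u=\int_udy$, and $e^-\cdot e^+=1$.

\section{Diophantine conditions on translation surfaces}\label{sec:dioph}

A function $K\geq1$ on $\R$ is \emph{tempered} if $K(s)=O_\vep(e^{\vep|s|})$ for every $\vep>0$. From now on $K(s)$ denotes a tempered function that depends only on $X$ and may change from line to line.

\begin{lemma}\label{lem:tempered}
Let $F:\HH\to(0,\infty)$ be measurable, with $F\circ\g_{-r}\leq CF$ for $0\leq r\leq1$. Then $\log F\circ\g_s=o(|s|)$ almost everywhere as $|s|\to\infty$.
\end{lemma}

\begin{proof}
The function $\log F\circ\g_{-1}-\log F$ is bounded above. Hence its ergodic averages converge almost everywhere in $[-\infty,\infty)$, in both directions of time. These averages telescope, so they tend to zero in measure. This proves the claim for integer $s$, and the hypothesis gives it for all $s$.
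\end{proof}

For a point $o\in X$ on a non-singular horizontal leaf, let $I^s$ be the horizontal segment of length $e^{-s}$ that starts at $o$.

\begin{proposition}\label{prop:typical}
Almost every $X\in\mathcal H$ satisfies \eqref{eq:osel} and the following conditions.
\begin{itemize}
\item[(D1)] No nonzero integral relative homology class has zero horizontal period or zero vertical period. The vertical flow is minimal and ergodic.
\item[(D2)] The diameter of $\g_sX$ is at most $K(s)$, and $|u\cdot u'|\leq K(s)\|u\|_s\|u'\|_s$.
\item[(D3)] Two geodesic segments of $\g_sX$ of lengths $\ell$ and $\ell'$ meet in at most $K(s)(1+\ell)(1+\ell')$ connected pieces.
\item[(D4)] There is $o$ such that, for all $s\in\R$, every non-singular vertical trajectory of $X$ meets $I^s$ within time $K(s)e^s$.
\end{itemize}
\end{proposition}

\begin{proof}
The first part of (D1) excludes countably many hyperplanes. The rest of (D1) is in \cite{Ke,Ma,Ve1}.

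Lemma~\ref{lem:tempered} applies to the diameter, to the norm of the intersection form and to the inverse of the length of the shortest non-contractible loop. This gives (D2). It also gives (D3), because the metric is nonpositively curved, so two geodesics shorter than half of that loop meet in a connected set.

Let $F(X,o)$ be the supremum of the hitting times of $I^0$. It is finite for minimal $\phi$, since the return rectangles cover $X$. The supremum of the hitting times of $I^s$ is $e^sF(\g_s(X,o))$. As $I^{-r}\supset I^0$ for $r\geq0$, we have $F\circ\g_{-r}\leq e^rF$. Lemma~\ref{lem:tempered} and Fubini's theorem give (D4).
\end{proof}

We call such a surface \emph{typical}. This property is $\g_s$-invariant. By Fubini's theorem, almost every flat model of almost every flow is typical. In \S\ref{sec:proof} we discard countably many further null sets of surfaces, none of which depends on $f$.

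\section{H\"older cocycles and crossing numbers}\label{sec:holder}

Let $X$ be typical. For $p\in X$ let $\gamma_p^s$ be a shortest path from $o$ to $p$ on $\g_sX$. For a rectifiable path $\gamma$ from $p$ to $p'$ put $[\gamma]_s=[\gamma_p^s+\gamma-\gamma^s_{p'}]\in H_1(X,\R)$, and define
\[
\Phi_i^+(\gamma)=\lim_{s\to-\infty}\pr_i^+[\gamma]_s,\qquad\Phi_i^-(\gamma)=\lim_{s\to+\infty}\pr_i^-[\gamma]_s.
\]
We write $\langle r\rangle=\max(r,1/r)$.

\begin{lemma}\label{lem:Phi}
The limits exist, do not depend on $o$ or on the paths $\gamma_p^s$, and are the same for $X$ and $\g_sX$. They are additive, invariant under homotopy with fixed ends, and equal to $\pr_i^\pm[\gamma]$ on closed curves. Moreover,
\begin{equation}\label{eq:tail}
\|\Phi_i^\pm(\gamma)-\pr_i^\pm[\gamma]_s\|_s\leq K(s),\qquad\|\Phi_i^\pm(\gamma)\|_s\leq K(s)(1+\ell_s(\gamma)).
\end{equation}
For horizontal $J$ and vertical $v$ we have $\Phi_i^+(J)=0$, $\Phi_1^+(v)=|v|e^+$, $\Phi_1^-(J)=|J|e^-$ and
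\begin{equation}\label{eq:holder}
\|\Phi_i^+(v)\|_0\leq C_\vep|v|^{\nu_i}\langle|v|\rangle^\vep,\qquad\|\Phi_i^-(J)\|_0\leq C_\vep|J|^{\nu_i}\langle|J|\rangle^\vep.
\end{equation}
\end{lemma}

\begin{proof}
We treat $\Phi_i^+$, the other case being symmetric. By (D2), $\|[\gamma]_s-[\gamma]_{s'}\|_s\leq K(s)$ whenever $|s-s'|\leq1$. By \eqref{eq:osel}, for $u\in E_i^+$ and all $s,s'$,
\begin{equation}\label{eq:transport}
\|u\|_s\leq K(s)K(s')e^{-\nu_i(s-s')}\|u\|_{s'}.
\end{equation}
Therefore
\[
\sum_{n\geq0}\big\|\pr_i^+\big([\gamma]_{s-n}-[\gamma]_{s-n-1}\big)\big\|_s\leq K(s)\sum_{n\geq0}K(s-n)e^{-\nu_in},
\]
and the right side is tempered. This gives the convergence and \eqref{eq:tail}.

Other choices change $[\gamma]_s$ by a class of $\|\cdot\|_s$-norm at most $K(s)$. By \eqref{eq:transport}, its projection to $E_i^+$ tends to zero as $s\to-\infty$. The formal properties follow. In the same way $\Phi_i^+(J)=0$, because $\ell_s(J)\to0$ as $s\to-\infty$.

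Taking $s=\log|v|$ in \eqref{eq:tail} and using \eqref{eq:transport} gives \eqref{eq:holder}. Finally, $\pr_1^+u=(\int_udy)e^+$ and $|\int_{\gamma_p^s}dy|\leq K(s)e^s$, so $\Phi_1^+(v)=|v|e^+$.
\end{proof}

\begin{proposition}\label{prop:crossing}
Let $\EE(J,v)=N(J,v)-\sum_{i=1}^g\Pi_i(J,v)$. For every $\vep>0$, every segment $J$ of a horizontal separatrix and every vertical arc $v$,
\[
|\EE(J,v)|\leq C_\vep(1+|J|)^\vep(1+|v|)^\vep.
\]
\end{proposition}

\begin{proof}
Shortening $J$ slightly changes $N$ by at most two and changes $\Pi_i$ continuously. So we may assume that the ends of $J$ are not on $v$. The same remark applies to the auxiliary arcs below.

\emph{Step 1.} Suppose that both ends of $v$ lie in $I^s$ and that $|v|\leq K(s)e^s$. We claim that $|\EE(J,v)|\leq K(s)$, whatever the length of $J$.

Close $v$ by a subsegment of $I^s$, to obtain a closed curve $\bar v$ with $\ell_s(\bar v)\leq K(s)$. The leaf of $o$ does not meet $J$, so $N(J,v)$ is the intersection number of $J$ with $\bar v$. By (D2) and (D3), the two closing paths in $[J]_s$ contribute at most $K(s)$. Thus
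\[
|N(J,v)-[J]_s\cdot[\bar v]|\leq K(s).
\]
Since $\Phi_i^+(J)=0$, \eqref{eq:tail} gives $\|[J]_s-\sum_i\Phi_i^-(J)\|_s\leq K(s)$. Also
\[
\Phi_i^-(J)\cdot[\bar v]=\Phi_i^-(J)\cdot\pr_i^+[\bar v]=\Pi_i(J,v).
\]
The claim now follows from (D2).

\emph{Step 2.} Put $s_0=-\lceil\log(1+|J|)\rceil$ and $s_1=\lceil\log(1+|v|)\rceil$. Let $v$ run from $p$ to $p'$. Let $p_s$ and $p'_s$ be the first points of the forward trajectories of $p$ and $p'$ in $I^s$. As a signed sum of arcs of one trajectory,
\[
v=[p,p_{s_0}]-[p',p'_{s_0}]+\sum_{s=s_0}^{s_1-1}\big([p_s,p_{s+1}]-[p'_s,p'_{s+1}]\big)+[p_{s_1},p'_{s_1}].
\]
By (D4), Step 1 applies to all these arcs except the first two. Those two, and also $J$, have length at most $K(s_0)$ on $\g_{s_0}X$. For them $N$ and all $\Pi_i$ are at most $K(s_0)$, by (D2), (D3) and \eqref{eq:tail}. Since $\EE$ is additive in $v$, we get $|\EE(J,v)|\leq\sum_{s=s_0}^{s_1}K(s)$, which proves the proposition.
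\end{proof}

\section{Singular cocycles}\label{sec:singular}

Throughout this section $X$ is typical.

\begin{lemma}\label{lem:Psibound}
The integral \eqref{eq:Psi} converges absolutely and is additive in $v$. If $T\geq2$ and $|v|\leq T$, then
\begin{equation}\label{eq:Psibound}
|\Psi_b^L(v)|\leq C_\vep T^\vep\big(T^b+\delta_L(v)^{-b}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vep$ be small. By \eqref{eq:holder}, $|\Pi_i(L_x,v)|\leq C(xT)^{\nu_i}T^\vep\langle x\rangle^\vep$. We split the integral at $x=1/T$.

For $x\geq1/T$ the bracket in \eqref{eq:Psi} equals
\begin{equation}\label{eq:bracket}
\EE(L_x,v)+\sum_{\nu_i<b}\Pi_i(L_x,v)+\one_{x\leq1}\sum_{\nu_i=b}\Pi_i(L_x,v).
\end{equation}
By Proposition~\ref{prop:crossing}, each term contributes $O(T^{b+3\vep})$.

For $x\leq1/T$ the terms $\Pi_i$ with $\nu_i>b$ contribute $O(T^{b+2\vep})$. In this range $N(L_x,v)=O(T^{2\vep})$, by Proposition~\ref{prop:crossing}, and $N(L_x,v)=0$ for $x<\delta_L(v)$. So this term contributes $O(T^{2\vep}\delta_L(v)^{-b})$.
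\end{proof}

For $s\geq0$ and $\xi=(u,\bc)\in\mathcal V_\beta(X)$ define $G_s\xi\in\mathcal V_\beta(\g_sX)$ by
\begin{equation}\label{eq:G}
G_s\xi=\Big(u+\beta\sum_L\bc_L\int_{e^{-s}}^1\Phi_i^-(L_x)\frac{dx}{x^{1+\beta}},\ e^{\beta s}\bc\Big)\quad\text{if }\beta=\nu_i,
\end{equation}
and by $G_s\bc=e^{\beta s}\bc$ otherwise.

\begin{lemma}\label{lem:renorm}
We have $\Xi_\xi(X,p;e^st)=\Xi_{G_s\xi}(\g_sX,p;t)$. If $\xi\neq0$, then $\|G_s\xi\|=e^{\beta s+o(s)}$.
\end{lemma}

\begin{proof}
The classes $\Phi_i^\pm$ and the crossing numbers are the same on $X$ and on $\g_sX$, while lengths along $L$ are multiplied by $e^s$. Substitute $x\mapsto e^sx$ in \eqref{eq:Psi} for $\g_sX$. This shows that $e^{\beta s}\Psi^L_\beta$, computed on $\g_sX$, is given by \eqref{eq:Psi} for $X$ with $\one_{x>e^{-s}}$ in place of $\one_{x>1}$. The identity follows.

By \eqref{eq:holder}, the integral in \eqref{eq:G} has $\|\cdot\|_0$-norm at most $e^{o(s)}$. So \eqref{eq:osel} gives the upper bound for $\|G_s\xi\|$. The lower bound comes from the second component if $\bc\neq0$, and from \eqref{eq:osel} if $\bc=0$.
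\end{proof}

\begin{lemma}\label{lem:law}
Let $\xi=(u,\bc)\in\mathcal V_\beta(X)$ be nonzero. Then $\Xi_\xi(X,\cdot\,;1)$ is not zero almost everywhere. If $\bc\neq0$, its law is absolutely continuous, and
\begin{equation}\label{eq:tails}
\lim_{R\to\infty}R^{1/\beta}\Leb\{p:|\Xi_\xi(X,p;1)|>R\}=\sum_L|\bc_L|^{1/\beta}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Tails.} For small $r>0$ consider the sets $\{\phi_{-t}L(x):0<t\leq1,\ 0<x\leq r\}$, where $L(x)$ is the end point of $L_x$. They are thin rectangles along the two sides of the incoming vertical separatrices. There are no vertical saddle connections, so for small $r$ they are embedded and pairwise disjoint.

For arcs of length one, the part $x\geq r$ of \eqref{eq:Psi} is uniformly bounded, and so are the contributions of the $\Pi_i$ on $(0,r)$. Hence $\Xi_\xi(X,p;1)=\bc_Lx^{-\beta}+O(1)$ on the rectangle of $L$, and it is $O(1)$ outside these rectangles. This gives \eqref{eq:tails}.

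\emph{Absolute continuity.} Let $v=v(p;1)$, and let $v_a$ be its horizontal translate by a small number $a$. By Lemma~\ref{lem:Phi}, $\Phi_i^+(v_a)=\Phi_i^+(v)$. The positions $x_{L,j}$ at which $L$ crosses $v$ move to $x_{L,j}\pm a$, the sign being the direction of $L$. Thus, for almost every small $a$,
\[
\Xi_\xi(v_a)-\Xi_\xi(v)=\sum_{L,j}\bc_L\big((x_{L,j}\pm a)^{-\beta}-x_{L,j}^{-\beta}\big).
\]
By Proposition~\ref{prop:crossing}, $x_{L,j}\asymp j$. So the series converges and is analytic in $a$.

The signed positions $\pm x_{L,j}$ are distinct. Otherwise two separatrices and a piece of $v$ would form a relative cycle with zero horizontal period and nonzero vertical period, against (D1). Continue the series along the real axis to the nearest point $\mp x_{L,j}$ with $\bc_L\neq0$. Exactly one term blows up there, so the function is not constant. A nonconstant analytic function sends Lebesgue measure to an absolutely continuous measure. Fubini's theorem concludes the argument.

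\emph{The case $\bc=0$.} Here $\beta=\nu_i$ and $u\neq0$. Put
\[
F(X)=\operatorname*{ess\,sup}_p\ \sup_{t\leq1}\|\Phi_i^+(v(p;t))\|_0.
\]
Every closed curve is homotopic to one made of horizontal segments and vertical arcs, and the arcs can be placed on any full measure family of trajectories. Since $\pr_i^+\neq0$, it follows that $F>0$.

By the ergodic theorem, for almost every $X$ the values $F(\g_sX)$ stay away from zero along a sequence $s\to\infty$. We include this in the definition of a typical surface. By \eqref{eq:osel}, $\|\Phi_i^+(v(p;t))\|_0$ is then essentially unbounded in $(p,t)$. If $\Phi_i^+(v(p;1))$ vanished for almost every $p$, additivity and \eqref{eq:holder} would make it bounded. As $u$ pairs nontrivially with the line $E_i^+$, the lemma follows.
\end{proof}

\section{Local analysis around saddles}\label{sec:local}

The separatrices of a saddle $\sigma$ divide its neighbourhood into $2m_\sigma$ sectors. Let $L$ be attached to $\sigma$ and let $x>0$ be small. The return trip of $y_L(x)$ crosses one sector, or a chain of sectors joined by saddle loops, at the level $|\Im z^{m_\sigma}|=x$. The rest of the trip depends smoothly on $x$ up to $x=0$. Every sector contained in $M'$ belongs to such a chain.

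On a sector $S$, the map $\zeta=z^{m_\sigma}$ is a bijection onto a half-plane, with inverse $G_S$. In this coordinate the flow is $\dot\zeta=m_\sigma^2|\zeta|^{2-2/m_\sigma}/V$. Hence, as in \cite[\S8]{FK}, the integral of $f$ over the passage through $\{|\Re\zeta|\leq\vep_0\}$ is
\begin{equation}\label{eq:passage}
\frac1{m_\sigma^2}\int_{-\vep_0}^{\vep_0}(fV)(G_S(\zeta))\,|\zeta|^{-2+2/m_\sigma}\,du,\qquad\zeta=u\pm ix.
\end{equation}

Let $P_k$ be the homogeneous part of degree $k$ in the Taylor expansion of $fV$ at $\sigma$. For $b=b(\sigma,k)$ define
\begin{equation}\label{eq:weights}
\bc_{b,L}(f)=\sum_{S}\frac1{m_\sigma}\int_{\{\vartheta:\,e^{i\vartheta}\in S\}}P_k(e^{i\vartheta})\,|\sin m_\sigma\vartheta|^{-(k+2)/m_\sigma}\,d\vartheta,
\end{equation}
where $S$ runs over the chain of $L$ and sectors are regarded as cones. For all other $b$ put $\bc_{b,L}=0$.

Fix a small $r_0\in(0,1)$. Let $\omega_{b,L}:I\to\R$ equal $x^{-b}-r_0^{-b}$ at $y_L(x)$ for $0<x\leq r_0$, and zero elsewhere.

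\begin{lemma}\label{lem:local}
We have $\varphi_f=\sum_{b,L}\bc_{b,L}(f)\,\omega_{b,L}+\varphi_0$, where $\varphi_0$ is locally Lipschitz on each $I_j$, is $O(\|f\|_{C^m})$ at its midpoint, and satisfies
\[
|\varphi_0'(y)|\leq C\|f\|_{C^m}\big/\min_{1\leq j<d}|y-e_j|.
\]
If no loop is attached to $\sigma$ and $P_k\neq0$ for some $k<m_\sigma-2$, then $\bc_{b(\sigma,k)}(f)\neq0$.
\end{lemma}

\begin{proof}
Write $fV=\sum_{k<m_\sigma-2}P_k+R$. Then $|R|\leq C\|f\|_{C^m}|z|^{m_\sigma-2}$ and $|\nabla R|\leq C\|f\|_{C^m}|z|^{m_\sigma-3}$. With $R$ in place of $fV$, the $x$-derivative of the integrand in \eqref{eq:passage} is $O(\|f\|_{C^m}|\zeta|^{-2})$. Its integral is $O(\|f\|_{C^m}/x)$.

With $P_k$ in place of $fV$, the integrand is homogeneous of degree $-1-b(\sigma,k)$. Extending the integral to $\R$ adds a function with bounded derivative. The extended integral is a multiple of $x^{-b(\sigma,k)}$, and the substitution $\vartheta=\arg G_S(\zeta)$ shows that the coefficient is the term of $S$ in \eqref{eq:weights}. Away from the division points, including at the two ends of $I$, the function $\varphi_f$ is $C^1$ with norm $O(\|f\|_{C^1})$. This proves the first claim.

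The second claim is in \cite{FK} for minimal flows. Here is a short proof. Without loops, each sector forms its own chain. Write $P_k(e^{i\vartheta})=\sum_{|j|\leq k}a_je^{ij\vartheta}$. The weight of the sector with bisector $\vartheta_l$ is $\sum_ja_j\kappa_je^{ij\vartheta_l}$, where
\[
\kappa_j=\frac1{m_\sigma}\int_{|\vartheta|<\pi/(2m_\sigma)}\cos(j\vartheta)\,(\cos m_\sigma\vartheta)^{-(k+2)/m_\sigma}d\vartheta>0.
\]
A nonzero trigonometric polynomial of degree at most $k$ cannot vanish at $2m_\sigma>2k$ points.
\end{proof}

We also need estimates for incomplete passages. For $m_\sigma>2$ put $a_\sigma=b(\sigma,0)$, and for $\sigma\in\Sigma_f$ put $b_\sigma=b(\sigma,k_\sigma)$. From here on, constants may depend on $f$.

\begin{lemma}\label{lem:partial}
Let $L$ be attached to $\sigma$, and let $0<x\leq r_0$ and $T\geq1$.
\begin{itemize}
\item[(a)] We have $\varphi_1(y_L(x))\asymp x^{-a_\sigma}$ if $m_\sigma>2$, and $\varphi_1(y_L(x))\leq C\log(1/x)$ if $m_\sigma=2$.
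\item[(b)] Consider a part of the return trip of $y_L(x)$ that lasts at most $T$. The integral of $|f|$ over it is at most $C\min(x^{-b_\sigma},T^{b_\sigma/a_\sigma})$ if $\sigma\in\Sigma_f$, and at most $C\log(1/x)$ otherwise.
\item[(c)] If $\sigma\in\Sigma_f$, there are $\kappa>0$ and an $L$ attached to $\sigma$ with the following property. For all small $x$, the return trip of $y_L(x)$ meets a set $U_x\subset M'$ with $\mu(U_x)\geq\kappa x^{2/m_\sigma}$ on which
\[
|S_tf|\geq\kappa\,t\,x^{k_\sigma/m_\sigma}\quad\text{for }0\leq t\leq\kappa x^{-a_\sigma}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:passage}.

For (b), the integrand of \eqref{eq:passage} for $|f|$ is $O(|\zeta|^{-1-b_\sigma})$ if $\sigma\in\Sigma_f$, and $O(|\zeta|^{-1})$ otherwise. This gives the bounds in terms of $x$. For the bound in terms of $T$, let $r=T^{-1/(m_\sigma-2)}$. The region $|z|\leq r$ contributes at most $CTr^{k_\sigma}$, and the region $|z|\geq r$ at most $Cr^{-m_\sigma b_\sigma}$. Both equal $CT^{b_\sigma/a_\sigma}$.

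For (c), choose $z_0$ inside a sector of $M'$ with $P_{k_\sigma}(z_0)\neq0$ and $|\Im z_0^{m_\sigma}|=1$. Let $L$ correspond to the chain containing this sector. Let $U$ be a small disc centred at $z_0$, and let $U'$ be the concentric disc of twice the radius. Put $r=x^{1/m_\sigma}$ and $U_x=rU$. On $rU'$ the function $f$ has constant sign and $|f|\geq\kappa r^{k_\sigma}$, while the speed of the flow is $O(r^{m_\sigma-1})$. So orbits from $U_x$ stay in $rU'$ for time $\kappa r^{2-m_\sigma}=\kappa x^{-a_\sigma}$, if $\kappa$ is small.
\end{proof}

\section{Deviation of Birkhoff sums and integrals}\label{sec:deviation}

\subsection{The expansion}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $v$ run from $y\in I$ to $\T^ny$, so that the Birkhoff integral is $\varphi_f^{(n)}(y)$. Put $T_0=2+|v|$, and assume $\|f\|_{C^m}\leq1$. We expand each term in Lemma~\ref{lem:local}.

By \eqref{eq:count},
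\[
\omega_{b,L}^{(n)}(y)=b\int_0^{r_0}N(L_x,v)\frac{dx}{x^{1+b}}.
\]
Subtract \eqref{eq:Psi}, using \eqref{eq:bracket} for $x>r_0$. This gives
\[
\omega_{b,L}^{(n)}(y)=\Psi_b^L(v)+\sum_{i=1}^gu_{i,b,L}\cdot\Phi_i^+(v)-b\int_{r_0}^\infty\EE(L_x,v)\frac{dx}{x^{1+b}}.
\]
Here $u_{i,b,L}\in E_i^-$ is the integral of $b\,\Phi_i^-(L_x)x^{-1-b}$ over $(0,r_0)$ if $\nu_i>b$. It is minus the integral over $(r_0,\infty)$ if $\nu_i<b$, and minus the integral over $(r_0,1)$ if $\nu_i=b$. These integrals converge by \eqref{eq:holder} and do not depend on $v$. The last term is $O(T_0^\vep)$ by Proposition~\ref{prop:crossing}.

We turn to $\varphi_0$. For $a\in I_j$ let $J_a$ be the interval between $a$ and the nearer end of $I_j$. By the fundamental theorem of calculus,
\[
\varphi_0=\sum_j\varphi_0(\text{midpoint of }I_j)\one_{I_j}+\int_I\chi(a)\one_{J_a}\,da,\qquad|\chi|=|\varphi_0'|.
\]
We have $|\chi(a)|\leq C/|J_a|$, and $\chi$ is bounded near the two ends of $I$. Apply \eqref{eq:count} and Proposition~\ref{prop:crossing}. We obtain
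\[
\varphi_0^{(n)}(y)=\sum_{i=1}^gu_i(f)\cdot\Phi_i^+(v)+\int_I\chi(a)\,\EE(\T J_a,v)\,da+O(T_0^\vep),
\]
where
\[
u_i(f)=\sum_j\varphi_0(\text{midpoint of }I_j)\,\Phi_i^-(\T I_j)+\int_I\chi(a)\,\Phi_i^-(\T J_a)\,da.
\]
The last integral converges by \eqref{eq:holder}.

Let $x_0=\min(\delta(v),T_0^{-2})$. If $J_a$ ends at a division point and $|J_a|<x_0$, then $N(\T J_a,v)=0$. In that case \eqref{eq:holder} gives $|\EE(\T J_a,v)|\leq C|J_a|^{\nu_g/4}$, so these $a$ contribute $O(1)$. For the other $a$ we use $\EE=O(T_0^\vep)$, and they contribute $O(T_0^\vep\log(1/x_0))$.

This proves \eqref{eq:expansion}, with $\bD_i(f)=u_i(f)+\sum_{b,L}\bc_{b,L}(f)u_{i,b,L}$.
\end{proof}

Combining \eqref{eq:expansion}, \eqref{eq:holder} and \eqref{eq:Psibound}, we get for $|v|\leq T$ and $T\geq2$
\begin{equation}\label{eq:sumbound}
|\varphi_f^{(n)}(y)|\leq C_\vep T^\vep\Big(T^\beta+\sum_{\bc_{b,L}(f)\neq0}\delta_L(v)^{-b}+\log\big(2+\delta(v)^{-1}\big)\Big).
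\end{equation}
By \eqref{eq:flux} and the Borel--Cantelli lemma along $T=2^n$, for almost every $p$ and every $\vep>0$,
\begin{equation}\label{eq:BC}
\delta(v(p;T))\geq T^{-1-\vep}\quad\text{for all large }T.
\end{equation}
So along almost every orbit all terms of \eqref{eq:expansion} other than $\bD_1(f)\cdot\Phi_1^+(v)$ are $o(|v|)$. The ergodic theorem then gives
\begin{equation}\label{eq:D1}
\bD_1(f)\cdot\Phi_1^+(v)=|v|\int_{M'}f\,d\mu.
\end{equation}
In particular, $\beta(f)<1$ if $f$ has zero mean.

\subsection{The time change}
A family of sets $Y_T\subset M'$ is \emph{negligible} if $\mu(Y_T)=O(T^{-\theta})$ for some $\theta>0$. Let $y(p)$ be the last visit to $I$ before $p$. By Lemma~\ref{lem:partial}(a), there is $\theta_0>0$ such that
\begin{equation}\label{eq:roof}
\mu\{p:\varphi_1(y(p))>R\}\leq CR^{-\theta_0}.
\end{equation}
Hence $\Leb(Y)\leq C\mu(Y)$ and $\mu(Y)\leq CR\Leb(Y)+CR^{-\theta_0}$ for every set $Y$ and every $R\geq1$. So a family is negligible for $\mu$ exactly when it is negligible for $\Leb$.

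When $0<\beta<1$, let $\xi_f\in\mathcal V_\beta(X)$ have the components $\bD_i(f)$ (if $\beta=\nu_i$) and $\bc_\beta(f)$. We set $\bc_\beta=0$ if $\beta\notin B$. By the definition of $\beta$, $\xi_f\neq0$.

\begin{proposition}\label{prop:time}
Let $f$ have zero mean. For every $\vep>0$ we have $|S_Tf|\leq T^{\beta+\vep}$ outside a negligible family. Moreover, there is $\theta>0$ such that outside a negligible family
\begin{equation}\label{eq:clock}
|S_Tw-T|\leq T^{1-\theta}
\end{equation}
and, if $\beta>0$,
\begin{equation}\label{eq:strong}
|S_Tf(p)-\Xi_{\xi_f}(X,p;T)|\leq T^{\beta-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $\vep>0$. Let $y=y(p)$ and $\T^ny=y(\psi_Tp)$, and let $v$ be the arc between these points. Since $\varphi_1$ is bounded below, $v\subset\phi_{[-C,CT]}p$. By \eqref{eq:roof}, the invariance of $\mu$ and \eqref{eq:flux}, outside a negligible family we have
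\[
\varphi_1(y)\leq T^\vep,\qquad\varphi_1(\T^ny)\leq T^\vep,\qquad\delta(v)\geq T^{-1-\vep}.
\]
Then $S_Tf(p)=\varphi_f^{(n)}(y)+O(T^\vep)$, and the first claim follows from \eqref{eq:sumbound}.

Let $\beta_1<1$ be the largest element of $B\cup\{0,\nu_2,\dots,\nu_g\}$. Apply \eqref{eq:expansion}, \eqref{eq:Psibound} and \eqref{eq:D1} to the constant function $1$. This gives
\[
T=\varphi_1^{(n)}(y)+O(T^\vep)=|v|+O(T^{\beta_1+2\vep}).
\]
The integral $S_Tw(p)$ is the flat length of the orbit segment, so it equals $|v|+O(1)$. This proves \eqref{eq:clock}.

Let $\beta'<\beta$ be the next exponent that occurs in the expansion of $f$, or zero if there is none. In the same way,
\[
S_Tf(p)=\Xi_{\xi_f}(v)+O(T^{\beta'+2\vep}).
\]
Put $T_1=T^{(1+\beta_1)/2}$. For small $\vep$, the arcs $v$ and $v(p;T)$ differ by a subarc of $\phi_{[-T_1,T_1]}p$ and a subarc of $\phi_{[T-T_1,T+T_1]}p$. By \eqref{eq:flux}, outside a negligible family both of these longer arcs have $\delta\geq T_1^{-1}T^{-\vep}$. Additivity, \eqref{eq:holder} and \eqref{eq:Psibound} give
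\[
\Xi_{\xi_f}(v)-\Xi_{\xi_f}(v(p;T))=O(T_1^\beta T^{2\vep}).
\]
Taking $\vep$ small proves \eqref{eq:strong}.
\end{proof}

\section{Limit theorems and exact exponents}\label{sec:proof}

\begin{proof}[Proof of the remaining statements]
We proceed in six parts. Throughout, $f$ has zero mean.

\medskip
\emph{Part I: The limit theorem.}
Let $\beta>0$ and $s=\log T$. Define
\begin{equation}\label{eq:AT}
A_T=\|G_s\xi_f\|,\qquad\xi_T=G_s\xi_f/A_T.
\end{equation}
By Lemma~\ref{lem:renorm}, $A_T=T^{\beta+o(1)}$. By the same lemma and \eqref{eq:strong}, outside a negligible family
\begin{equation}\label{eq:approx}
A_T^{-1}S_{t_jT}f(p)=\Xi_{\xi_T}(\g_sX,p;t_j)+O(T^{-\theta/2}),\qquad1\leq j\leq k.
\end{equation}
This is the estimate of Theorem~\ref{thm:main}(ii) with $\Leb=w\mu$ in place of $\mu$.

To change the measure, let $F:\R^k\to\R$ be $1$-Lipschitz with $|F|\leq1$, and put $F_T=F((A_T^{-1}S_{t_jT}f)_j)$. Since $f$ is bounded, $|F_T\circ\psi_{-t}-F_T|\leq Ct/A_T$. By the invariance of $\mu$, for $R=T^{\beta/2}$,
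\[
\int F_T\,w\,d\mu=\int F_T\,\frac{S_Rw}{R}\,d\mu+O(R/A_T).
\]
The function $S_Rw/R$ is bounded. By \eqref{eq:clock}, its distance from $1$ in $L^1(\mu)$ is bounded by a negative power of $R$. This proves the estimate in (ii). The last assertion of (ii) is Lemma~\ref{lem:law}.

\medskip
\emph{Part II: A lower bound in measure.}
Let $\beta>0$. By Lemma~\ref{lem:law} and the compactness of the unit sphere,
\[
\mathfrak n(X)=\min_{\|\xi\|=1}\int_X\min\big(1,|\Xi_\xi(X,p;1)|\big)\,d\Leb(p)>0.
\]
Choose $\kappa>0$ such that $\mathfrak n>\kappa$ with positive probability. By the ergodic theorem, the set of $s$ with $\mathfrak n(\g_sX)>\kappa$ has a positive density. For every $\vep>0$ it therefore meets $[(1+\vep)s,(1+2\vep)s]$ for all large $s$. By Part I, for all large $T$ there is $T'\in[T^{1+\vep},T^{1+2\vep}]$ with
\begin{equation}\label{eq:lower}
\mu\{|S_{T'}f|\geq\kappa A_{T'}/4\}\geq\kappa/4.
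\end{equation}
Together with Proposition~\ref{prop:time}, this shows that $\beta(f)$ is the infimum of all $\gamma>0$ for which $T^{-\gamma}S_Tf\to0$ in measure. In particular, it does not depend on the flat model.

\medskip
\emph{Part III: Logarithmic averages and random flows.}
Let $\beta\notin\{\nu_i\}$, $\beta>0$ and $\bc=\bc_\beta(f)$. Then $G_s\bc=e^{\beta s}\bc$, which gives the formulas for $A_T$ and $\xi_T$. Write $\Psi(X,p;t)$ for the vector $(\Psi^L_\beta(v(p;t)))_{L}$. Lemma~\ref{lem:renorm} reads
\[
T^{-\beta}\Xi_\bc(X,p;tT)=\sum_L\bc_L\Psi^L(\g_{\log T}(X,p);t).
\]
By the ergodic theorem, for almost every $(X,p)$ the vectors $\Psi(\g_s(X,p);1)$ equidistribute with respect to the law of $\Psi(\cdot\,;1)$ under $\PP$. Only rational $\beta$ occur here, so one null set serves for all of them.

Let $Y_T$ be the negligible family in \eqref{eq:strong}. Then $\int_1^\infty\mu(Y_T)\,dT/T<\infty$. So for almost every $p$, the set of $T$ with $p\in Y_T$ has finite logarithmic measure. This proves the convergence in (iii).

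The law of $Z_\bc(1)$ is a mixture of the laws in Lemma~\ref{lem:law}. It is therefore absolutely continuous, and by \eqref{eq:tails} its moment of order $1/\beta$ is infinite. Theorem~\ref{thm:main} is proved.

For Theorem~\ref{thm:random}, choose $\tau$ independently, with a density on its cone, and rescale it to obtain area one. Choose $p$ according to $\Leb$. Then the law of $(X,p)$ is absolutely continuous with respect to $\PP$. It remains so after conditioning on any event $\{\bc_b(f)\in Y\}$ of positive probability.

By mixing, the pair formed by $\bc_b(f)$ and $(\Psi(\g_s(X,p);t_j))_{j\leq k}$ converges in law, as $s\to\infty$, to the pair $(\bc,(\Psi(X',p';t_j))_{j\leq k})$ with independent entries. So the finite-dimensional distributions of $\Xi_{\bc_b(f)}(\g_sX,p;\cdot)$ converge to those of $Z_\bc$. Now apply Theorem~\ref{thm:main}(ii) for each fixed flow and $\tau$, and use dominated convergence.

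\medskip
\emph{Part IV: Exponents in $L^q$.}
We start with the upper bound. An orbit segment of duration $T$ consists of $O(T)$ complete return trips and at most two incomplete ones. The incomplete trips contribute at most $R_T(p)+R_T(\psi_Tp)$. Here $R_T(p)$ is the bound of Lemma~\ref{lem:partial}(b) for the trip containing $p$, and it is a constant away from the division points. For $\sigma\in\Sigma_f$ put
\[
\rho_\sigma=\frac{b_\sigma q+a_\sigma-1}{a_\sigma}=q\Big(1-\frac{k_\sigma+2/q}{m_\sigma-2}\Big)\leq q\gamma_q.
\]
By Lemma~\ref{lem:partial}(a),
\[
\int R_T^q\,d\mu\leq C+C\sum_{\sigma\in\Sigma_f}\int_0^{1}\min\big(x^{-b_\sigma},T^{b_\sigma/a_\sigma}\big)^qx^{-a_\sigma}dx\leq C\log T\,\Big(1+\sum_{\sigma\in\Sigma_f}T^{\rho_\sigma}\Big).
\]

Let $v$ be the arc formed by the complete trips, to which we apply \eqref{eq:sumbound}. If $\delta_L(v)\leq x\leq r_0$, the orbit crosses a fixed subinterval of $I$ of length $x$ before time $T$. Hence $\mu\{\delta_L(v)\leq x\}\leq Tx$. So the logarithm in \eqref{eq:sumbound} has $L^q$ norm $O(\log T)$.

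Suppose that $\bc_{b,L}(f)\neq0$. Then $L$ is attached to some $\sigma\in\Sigma_f$, and $b\leq\min(\beta,b_\sigma)$. A complete trip lasts at most $T$, so $\delta_L(v)\geq C^{-1}T^{-1/a_\sigma}$ by Lemma~\ref{lem:partial}(a). Summing over the dyadic values of $\delta_L(v)$ between this bound and $1/T$, we get
\[
\int\delta_L(v)^{-bq}\,d\mu\leq C\log T\,\big(T^{bq}+T^{1+(bq-1)/a_\sigma}\big)\leq C\log T\,\big(T^{\beta q}+T^{\rho_\sigma}\big).
\]
Thus $\|S_Tf\|_{L^q}\leq T^{\gamma_q+o(1)}$.

For the lower bound, first let $\sigma\in\Sigma_f$. Apply Lemma~\ref{lem:partial}(c) with $\kappa x^{-a_\sigma}=T$. Then $x^{1/m_\sigma}\asymp T^{-1/(m_\sigma-2)}$, and integration over $U_x$ gives $\|S_Tf\|_{L^q}\geq C^{-1}T^{\rho_\sigma/q}$.

It remains to treat the case $\gamma_q=\beta>0$. Let $T'$ be as in \eqref{eq:lower}. The function $T\mapsto\|S_Tf\|_{L^q}$ is subadditive, so
\[
T^{(1+\vep)\beta-o(1)}\leq\|S_{T'}f\|_{L^q}\leq T^{2\vep}\|S_Tf\|_{L^q}+\sup_{t\leq T}\|S_tf\|_{L^q}.
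\]
The last term is at most $T^{\beta+o(1)}$. Hence $\|S_Tf\|_{L^q}\geq T^{\beta-2\vep}$ for all large $T$. This proves Theorem~\ref{thm:norms}(a).

\medskip
\emph{Part V: The pointwise exponent.}
The upper bound in Theorem~\ref{thm:norms}(b) follows from \eqref{eq:BC}. We use \eqref{eq:sumbound} for the complete trips and Lemma~\ref{lem:partial}(b) for the last incomplete one.

If $\beta>0$, then \eqref{eq:lower} shows that the upper exponent is at least $\beta$ on a set of positive measure. This set is invariant, so it has full measure.

Let $\sigma\in\Sigma_f$, and take $L$ from Lemma~\ref{lem:partial}(c). The event that $v(p;1)$ crosses $L$ at a position in $[1,2]$ has positive $\PP$-measure. By ergodicity, for almost every $p$ there are arbitrarily large $s$ for which $v(p;e^s)$ crosses $L$ at some $x\in[e^{-s},2e^{-s}]$. The orbit of $p$ then makes the return trip of $y_L(x)$. By the ergodic theorem for $\varphi_1$, this trip ends by time $O(e^s)$. By Lemma~\ref{lem:partial}(c), $S_tf(p)$ varies by at least $\kappa^2x^{-b_\sigma}$ within time $O(e^s)$. So the upper exponent is at least $b_\sigma$.

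\medskip
\emph{Part VI: Asymptotics of moments, and the corollary.}
Assume that $\gamma_{q'}=\beta>0$, and fix $q''\in(q,q')$. If $\bc_\beta(f)\neq0$, some $\sigma\in\Sigma_f$ has $b_\sigma\geq\beta$. The inequality
\[
1-\frac{k_\sigma+2/q'}{m_\sigma-2}\leq\beta\leq b_\sigma
\]
then gives $q'\leq1/b_\sigma\leq1/\beta$. In all cases, \eqref{eq:holder}, \eqref{eq:Psibound} and \eqref{eq:flux} now show that $\|\Xi_{\xi_f}(X,\cdot\,;T)\|_{L^{q''}}\leq T^{\beta+o(1)}$.

Take $k=1$ and $t_1=1$ in Theorem~\ref{thm:main}(ii). By the last estimate and Part IV, both laws have moments of order $q''$ at most $T^{o(1)}$. Test them against the function $\min(|\cdot|,R)^q$, with $R=T^{\theta/(2q)}$. Their moments of order $q$ then differ by
\[
O(R^qT^{-\theta})+R^{q-q''}T^{o(1)}=o(1).
\]
This proves Theorem~\ref{thm:norms}(c).

Finally, by the construction in \cite[\S10]{FK}, $c_{\sigma,\alpha}(T,\cdot)=S_Tf$ for some $f\in C^m(M)$ that vanishes near the other saddles and has $k_\sigma=|\alpha|$. By \cite[Theorem 1.1]{FK}, its pointwise upper exponent is at most $b=b(\sigma,|\alpha|)<1$. So $f$ has zero mean, and Theorem~\ref{thm:norms}(b) shows that $\beta(f)\leq b$ and that the upper exponent equals $b$. If no loop is attached to $\sigma$, Lemma~\ref{lem:local} gives $\bc_b(f)\neq0$, so $\beta(f)=b$. The other claims of Corollary~\ref{cor:FK} follow from Theorems~\ref{thm:main} and~\ref{thm:norms}, with $q'=1/b$ and $\mathcal N(X)=\|\Xi_{\bc_b(f)}(X,\cdot\,;1)\|_{L^1}$.
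\end{proof}

\end{document}
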